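# A short proof of the sampling formula for genetic hitchhiking

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etheridge, Pfaffelhuber and Wakolbinger determined the ancestral partition at a neutral locus linked to a selective sweep, up to an error $O((\log\alpha)^{-2})$ in total variation. We give a short, self-contained proof that uses no Yule process. At this accuracy, the sample tree enters only through its mean branch lengths. We compute these from one martingale, and the formula follows by Taylor's theorem. The resulting error bound is uniform in the recombination rate.

## 1. Introduction

### The model

Fix a sample size $n\ge2$. The frequency of a beneficial allele $B$, conditioned on fixation, solves
$$dX=\sqrt{2X(1-X)}\,dW+\alpha X(1-X)\coth(\alpha X/2)\,dt,\qquad X_0=0,$$
until the time $T$ at which it hits $1$.

Given $X$, run $n$ neutral lineages backward from time $T$ to time $0$, all starting in state $B$. A lineage jumps from $B$ to $b$ at rate $\rho(1-X_t)$, and from $b$ to $B$ at rate $\rho X_t$. Each pair in $B$ coalesces at rate $2/X_t$, and each pair in $b$ at rate $2/(1-X_t)$.

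The *sample genealogy* $\mathcal T$ at the selected locus is the coalescent with pair rate $2/X_t$. It is coupled to the neutral lineages as follows. Put Poisson marks on $\mathcal T$ at rate $\rho(1-X_t)$. A neutral lineage follows $\mathcal T$ from its leaf to the first mark it meets, and jumps to $b$ there. Transitions involving a lineage that has left $\mathcal T$ use independent clocks. If such a lineage merges with one still following $\mathcal T$, the merged lineage follows $\mathcal T$.

Individuals whose neutral lineages have coalesced by time $0$ form a *family*. Families are labelled as follows.

- A family is *nonrecombinant* if none of its lineages ever left $B$.
- A family whose ancestor at time $0$ is in $b$ is *late* if, looking backward, one of its lineages left $B$ before the first coalescence in the sample genealogy. Otherwise such a family is *early*.
- Any other family is *exceptional*.

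Let $\mathcal P$ be this labelled partition of $\{1,\dots,n\}$. Section 6 comments on the labelling convention.

### The theorem

Put $\theta=\rho/\alpha$ and $H_j=\sum_{i=1}^j1/i$, and let
$$c_1=n\sum_{i=2}^{n-1}\frac1i,\qquad c_s=\frac n{s(s-1)}\quad(2\le s\le n-1),\qquad c_n=\frac n{n-1}.$$
These numbers sum to $nH_{n-1}$. For $\theta\le1/(nH_{n-1})$, define the following random variables.

- $F$ is a positive integer with $\mathbb P(F\le i)=\prod_{j=1}^{n-1}\frac{i-j}{i+j}$ for $i\ge1$.
- Given $F$, the variable $L$ is binomial with $n$ trials and success probability $1-\exp\big(-\theta\sum_{i=F}^{\lfloor\alpha\rfloor}1/i\big)$.
- $S\in\{0,\dots,n\}$ is independent of $(F,L)$, with $\mathbb P(S=s)=\theta c_s$ for $s\ge1$.
- Given $L=l$ and $S=s$, the variable $E$ equals $e$ with probability $\binom se\binom{n-s}{n-l-e}/\binom n{n-l}$.

Given $(L,E)$, let $\widehat{\mathcal P}$ be a uniformly chosen labelled partition with $L$ late singletons, one early family of size $E$, and one nonrecombinant family of size $n-L-E$. Empty families are omitted.

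**Theorem.** *There is a constant $C_n$ such that, for all $\alpha\ge3$ and $0<\theta\le1/(nH_{n-1})$,*
$$d_{TV}(\mathcal P,\widehat{\mathcal P})\le C_n\,\delta,\qquad\text{where }\ \delta=\theta^2+\frac{\log\alpha}{\alpha}.$$

For $\rho=\gamma\alpha/\log\alpha$ with $\gamma$ fixed, we have $\delta=O((\log\alpha)^{-2})$. This case is Theorem 1 of Etheridge, Pfaffelhuber and Wakolbinger [4].

### Previous work and what is new

Hitchhiking goes back to Maynard Smith and Haigh [10]. The structured coalescent for a sweep comes from Kaplan, Hudson and Langley [7]; see [2] for random backgrounds. Barton [1] stressed the role of the random onset of the sweep. Schweinsberg and Durrett [12] obtained an approximation with error $O((\log N)^{-2})$ in the Moran model.

The explicit formula above is due to [4], whose proof is the only one I know. It takes about thirty pages. It couples the genealogy to a sample from a Yule tree, computes the multistep transition laws of the number of ancestors in that tree, and proves approximate independence of early and late marks. The extensions to two neutral loci [11] and to recurrent mutation [6] also use the Yule approximation.

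The contribution here is a shorter proof, with three main simplifications.

1. A Taylor expansion reduces the joint law of early and late marks to first moments and crude second-moment bounds (Section 5).
2. The required branch lengths follow from one explicit formula, verified by differentiation (Lemma 2). No Yule tree, urn scheme or theorem on the genealogy of branching processes is needed.
3. The diffusion estimates follow from one Lyapunov function and single integrals against the Green function (Lemmas 1 and 4).

The independence of $C_n$ from $\rho$ is a by-product.

I keep two ideas from [4]: representing recombinations by marks, and the time change of Section 2. Passing from mean coalescence times to mean branch lengths is the method of Griffiths and Tavaré [5]. No result of [4] is used. Besides basic stochastic calculus, the proof uses two classical facts.

**Green function** [8, Chapter 15]. Consider a diffusion on $(0,\infty)$ with generator $z\partial_z^2+\mu(z)\partial_z$ and scale function $\eta$, started at the entrance boundary $0$. Its expected occupation density before hitting $a$ is $(\eta(a)-\eta(z))/(z\eta'(z))$ for $0<z<a$.

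**Kingman's jump chain** [9]. The jump chain of the $n$-coalescent is independent of its holding times. When there are $k$ blocks, their sizes in random order are uniform on the $\binom{n-1}{k-1}$ compositions of $n$ into $k$ positive parts.

Throughout, $C$ and the constants in $O(\cdot)$ depend only on $n$. We will use that $\theta\alpha^{-1/2}\le\delta$.

## 2. The sweep on a new clock

Measure time by the clock $\int\alpha(1-X_t)\,dt$. Then $\alpha X$ becomes the diffusion $Z$ with generator
$$\mathcal G=z\,\partial_z^2+\mu(z)\,\partial_z,\qquad \mu(z)=z\coth(z/2),$$
started at the entrance boundary $0$ and stopped at $\tau=\tau_\alpha$. Here $\tau_a$ is the hitting time of $a$. We let $Z$ continue forever, so that its law does not depend on $\alpha$.

From now on $t$ denotes the new time. When $Z_t=z$, the rates are
$$
\begin{array}{c|c|c|c}
B\to b&b\to B&\text{pair in }B&\text{pair in }b\\ \hline
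\theta&\dfrac{\theta z}{\alpha-z}&\dfrac2z+\dfrac2{\alpha-z}&\dfrac{2\alpha}{(\alpha-z)^2}
\end{array}\tag{1}
$$

Put $h(z)=1-e^{-z}$. A scale function for $Z$ is $\eta=-1/h$. The expected occupation densities before $\tau_a$ and over all time are therefore
$$g_a(z)=\frac{h(z)\,h(a-z)}{z\,h(a)}\quad(0<z<a),\qquad g_\infty(z)=\frac{h(z)}z.\tag{2}$$
Let $m(a)=\mathbb E\tau_a=\int_0^ag_a(z)\,dz$, and let $f(z)=1/(4+z)$.

**Lemma 1.**

(a) *From any starting point, $e^{t/6}f(Z_t)$ is a supermartingale.*

(b) *For $0\le z\le a$, we have $\mathbb E_z\tau_a=m(a)-m(z)\le6\log\frac{4+a}{4+z}$.*

(c) *$\mathbb E\tau=H_{\lfloor\alpha\rfloor}+O(1/\alpha)$ and $\operatorname{Var}\tau\le18$.*

(d) *$\displaystyle\mathbb E\int_0^\tau\frac{dt}{\alpha-Z_t}=\int_0^\alpha\frac{g_\alpha(z)}{\alpha-z}\,dz=O\Big(\frac{\log\alpha}\alpha\Big)$.*

*Proof.* (a) Since $\mu(z)\ge\max(2,z)$, we have $2zf\le\mu/2$ and $\mu f\ge1/3$. Hence
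$$\mathcal Gf=2zf^3-\mu f^2\le-\mu f^2/2\le-f/6.$$

(b) The equality is the strong Markov property. Optional stopping in (a) gives $\mathbb E_ze^{\tau_a/6}\le f(z)/f(a)$. Now apply Jensen's inequality.

(c) For $0<z<\alpha$,
$$0\le g_\infty(z)-g_\alpha(z)=\frac{h(z)}z\,\frac{e^z-1}{e^\alpha-1}\le\min(1,1/z)\,e^{z-\alpha}.$$
The integral of the right side over $(0,\alpha)$ is at most $e^{-\alpha/2}+2/\alpha$. Both $\int_0^\alpha h(z)z^{-1}dz$ and $H_{\lfloor\alpha\rfloor}$ equal $\log\alpha+\gamma_{\rm Euler}+O(1/\alpha)$. This gives the mean.

Next, $m'(a)=\eta'(a)\int_0^a dz/(z\eta'(z))$, where $\eta'(z)=1/(4\sinh^2(z/2))$. So $m$ is smooth on $[0,\infty)$ and $\mathcal Gm=1$. By Itô's formula,
$$m(\alpha)-\tau=\int_0^\tau m'(Z_t)\sqrt{2Z_t}\,dW_t,$$
where $W$ now denotes the Brownian motion driving $Z$. Part (b) gives $0\le m'\le6f$, and (2) gives $zg_\alpha(z)\le1$. Thus
$$\operatorname{Var}\tau=\int_0^\alpha2z\,m'(z)^2g_\alpha(z)\,dz\le72\int_0^\infty f(z)^2\,dz=18.$$

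(d) The function $zg_\alpha(z)$ is symmetric about $\alpha/2$, and $\frac1{z(\alpha-z)}=\frac1\alpha\big(\frac1z+\frac1{\alpha-z}\big)$. So the integral equals $2m(\alpha)/\alpha$, and (c) applies. ∎

## 3. A tree that does not depend on $\alpha$

A positive supermartingale is almost surely bounded. By Lemma 1(a), $Z$ therefore grows at least exponentially, and
$$A_t=\int_t^\infty\frac{ds}{Z_s}<\infty\qquad(t>0).$$
Let $\Pi$ be Kingman's $n$-coalescent with pair rate $2$, independent of $Z$. Let $\mathcal T^*$ be the tree whose lines at time $t$ are the blocks of $\Pi(A_t)$. Given $Z$, this is the coalescent with pair rate $2/Z_t$, run backward from time $\infty$.

Let $K_t$ be the number of lines at time $t$. For $1\le k\le n$, define
$$w_k(z)=\binom nk\frac{z^k}{(k-1)!}\int_0^1v^{n-1}(1-v)^{k-1}e^{-zv}\,dv,\qquad q_k(z)=\frac{w_k(z)}{h(z)}.\tag{3}$$

**Lemma 2.** *For each $t>0$, and also for $t=\tau$,*
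$$\mathbb P(K_t=k\mid Z_s,\ s\le t)=q_k(Z_t).$$
*Moreover, $q_1(0+)=1$ and $1-q_n\le Cf$.*

One can guess (3) by sampling from a Poisson number of families with independent exponential weights. This is the familiar picture of a Feller diffusion; see Burden and Griffiths [3] for closely related formulas. The proof does not use that picture.

*Proof.* Put $\lambda_k=k(k-1)$ and
$$\phi_k(z,v)=\binom nk\frac{z^k}{(k-1)!}\,v^n(1-v)^ke^{-zv},\qquad\phi_{n+1}=0.$$
Then $w_k=\int_0^1\phi_k\,\frac{dv}{v(1-v)}$. Directly from the definition,
$$z(\partial_z^2+\partial_z)\phi_k=\Big[\frac{\lambda_k}z+k-2kv-zv(1-v)\Big]\phi_k,\qquad\frac{\lambda_{k+1}}z\phi_{k+1}=(n-k)(1-v)\phi_k.$$
Consequently,
$$
\begin{aligned}
z(\partial_z^2+\partial_z)\phi_k+\frac{\lambda_{k+1}\phi_{k+1}-\lambda_k\phi_k}z
&=\big[n(1-v)-kv-zv(1-v)\big]\phi_k\\
&=v(1-v)\,\partial_v\phi_k.
\end{aligned}
$$
Integrate against $dv/(v(1-v))$. The right side gives $0$, because $\phi_k$ vanishes at $v=0$ and $v=1$. Also $\mathcal G(w/h)=z(w''+w')/h$ for every smooth $w$. Hence the row vector $q=(q_1,\dots,q_n)$ satisfies
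$$\mathcal Gq+z^{-1}qQ=0,\tag{4}$$
where $Q$ is the rate matrix of the block count of $\Pi$, which jumps from $k$ to $k-1$ at rate $\lambda_k$.

Write $\mathbf e_k$ for the unit row vectors. From (3), $q(z)\to\mathbf e_1$ as $z\to0$. Substituting $y=zv$ gives
$$w_k(z)=\binom nk\frac{z^{k-n}}{(k-1)!}\int_0^zy^{n-1}(1-y/z)^{k-1}e^{-y}\,dy.$$
So, as $z\to\infty$, we have $q_n(z)\to1$ and $q_k(z)=O(1/z)$ for $k<n$. In particular, $q$ is bounded.

Start $Z$ at $z>0$. By (4) and Itô's formula,
$$q(Z_t)\exp\Big(Q\int_0^t\frac{ds}{Z_s}\Big)$$
is a local martingale. It is bounded, since the exponential is a stochastic matrix. Letting $t\to\infty$ gives
$$q(z)=\mathbb E_z\big[\mathbf e_n\exp(QA_0)\big].$$
The right side is the law of the number of blocks of $\Pi(A_0)$. The strong Markov property of $Z$ now gives the first assertion. Finally, $1-q_n=\sum_{k<n}q_k\le\min(1,C/z)$, which gives the last. ∎

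For $k<n$, let $\sigma_k$ be the length of time during which $K_t=k$. Put $\sigma=\sum_{k<n}\sigma_k$, so that $K_t<n$ exactly when $t\le\sigma$. Let $\ell_s$ be the total length, within $(0,\sigma)$, of the lines ancestral to exactly $s$ leaves.

**Lemma 3.**

(a) *Almost surely $K_t=1$ for small $t$. Also $\mathbb P(\sigma\ge\tau)=O(1/\alpha)$ and $\mathbb E\sigma^2=O(1)$.*

(b) *$\mathbb E\ell_s=c_s$ for $1\le s\le n$.*

(c) *$\mathbb E\sigma=\mathbb EH_{F-1}$.*

*Proof.* (a) The process $K$ is nondecreasing, and $\mathbb P(K_t=1)=\mathbb Eq_1(Z_t)\to1$ as $t\downarrow0$. By Lemmas 2 and 1(a),
$$\mathbb P(\sigma\ge\tau)\le Cf(\alpha),\qquad\mathbb P(\sigma\ge t)\le C\,\mathbb Ef(Z_t)\le Ce^{-t/6}.$$

(b) For $k<n$, Lemma 2 and (2) give
$$\mathbb E\sigma_k=\int_0^\infty\frac{w_k(z)}z\,dz=\binom nk\int_0^1v^{n-k-1}(1-v)^{k-1}\,dv=\frac n{k(n-k)}.\tag{5}$$
Since $\ell_n=\sigma_1$, this settles $s=n$.

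Let $s<n$. When $\Pi$ has $k\ge2$ blocks, the expected number of blocks of size $s$ is $k\binom{n-s-1}{k-2}/\binom{n-1}{k-1}$. The jump chain is independent of the $\sigma_k$, so (5) gives
$$\mathbb E\ell_s=n\int_0^1\sum_{k=2}^{n-1}\binom{n-s-1}{k-2}v^{n-k-1}(1-v)^{k-1}\,dv.$$
By the binomial theorem, the sum equals $v^{s-2}(1-v)$ if $s\ge2$. If $s=1$, it equals
$$\frac{1-v}v\big(1-(1-v)^{n-2}\big)=\sum_{i=1}^{n-2}(1-v)^i.$$
In both cases, integration gives $\mathbb E\ell_s=c_s$.

(c) In the formula for $w_n$, write $e^{-zv}=e^{-z}\sum_{j\ge0}z^j(1-v)^j/j!$ and evaluate the beta integrals. With $i=n+j$, this gives
$$w_n(z)=e^{-z}\sum_{i\ge n}\frac{z^i\,(i-1)!}{(i-n)!\,(i+n-1)!}=e^{-z}\sum_{i\ge1}\frac{z^i}{i!}\,\mathbb P(F\le i).$$
Since $h(z)=e^{-z}\sum_{i\ge1}z^i/i!$, we obtain
$$\mathbb E\sigma=\int_0^\infty\frac{h(z)-w_n(z)}z\,dz=\sum_{i\ge1}\frac{\mathbb P(F>i)}i=\mathbb EH_{F-1}.\qquad∎$$

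## 4. Reduction to the marked tree

Put Poisson marks at rate $\theta$ on the lines of $\mathcal T^*$ during $(0,\max(\sigma,\tau))$. Call the marks in $(0,\sigma)$ *early* and the others *late*.

Group the leaves according to the first mark they meet going backward, and give each group the label of that mark. The leaves that meet no mark form the nonrecombinant family. Call the resulting labelled partition $\mathcal P^*$.

**Lemma 4.** *$d_{TV}(\mathcal P,\mathcal P^*)=O(\delta)$.*

*Proof.* Call a transition of the neutral lineages *bad* if it is a jump from $b$ to $B$ or a coalescence in $b$. Given $Z$, the probability that some lineage is in $b$ at time $t$ is at most $n\theta(\tau-t)$. By (1), the expected number of bad transitions is therefore at most
$$\mathbb E\int_0^\tau n\theta(\tau-t)R(Z_t)\,dt,\qquad R(z)=\frac{n\theta z}{\alpha-z}+\frac{n^2\alpha}{(\alpha-z)^2}.$$
By the Markov property and Lemma 1(b), this is at most
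$$6n\theta\int_0^\alpha R(z)\,\log\frac{4+\alpha}{4+z}\;g_\alpha(z)\,dz.$$

For the first term of $R$, bound the logarithm by $\log(\alpha/z)$ and use $zg_\alpha(z)\le1$. Its contribution is at most
$$6n^2\theta^2\int_0^1\frac{\log(1/x)}{1-x}\,dx=O(\theta^2).$$
For the second term, convexity bounds the logarithm by $\frac{\alpha-z}\alpha\log(1+\alpha/4)$. By Lemma 1(d), its contribution is
$$O\big(\theta(\log\alpha)^2/\alpha\big)=O(\theta\alpha^{-1/2}).$$
So a bad transition occurs with probability $O(\delta)$.

Next we compare the trees. Given $Z$, on the event $\{\sigma<\tau\}$ both $\mathcal T$ and $\mathcal T^*$ have $n$ lines at time $\tau$. By (1), their dynamics on $(0,\tau]$ differ only in that each pair in $\mathcal T$ has an extra coalescence clock of rate $2/(\alpha-Z_t)$. Use the same remaining clocks and the same marks until an extra clock rings. The marked trees then agree, except with probability at most
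$$\mathbb P(\sigma\ge\tau)+n(n-1)\,\mathbb E\int_0^\tau\frac{dt}{\alpha-Z_t}=O(\delta).$$

Suppose the marked trees agree and no bad transition occurs. Each neutral lineage then stays in $b$ after its first mark and coalesces no further. The lineages that meet no mark all coalesce, by Lemma 3(a). Hence $\mathcal P=\mathcal P^*$. ∎

## 5. Proof of the theorem

**Late marks.** Let $\Lambda$ be the set of leaves whose line carries a late mark, and let $L^*=|\Lambda|$. Put
$$U=\theta(\tau-\sigma)^+,\qquad V=\theta\,(H_{\lfloor\alpha\rfloor}-H_{F-1})^+,\qquad u_0=\theta H_{\lfloor\alpha\rfloor},$$
and
$$\psi_l(u)=\binom nl(1-e^{-u})^le^{-(n-l)u}.$$
Given $(Z,\Pi)$, each leaf belongs to $\Lambda$ with probability $1-e^{-U}$, independently of the other leaves and of the early marks. Together with the definition of $L$, this gives
$$\mathbb P(L^*=l)=\mathbb E\psi_l(U),\qquad\mathbb P(L=l)=\mathbb E\psi_l(V).$$

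We claim that
$$\mathbb E(U-u_0)^2+\mathbb E(V-u_0)^2=O(\theta^2),\qquad\mathbb EU-\mathbb EV=O(\delta).\tag{6}$$
The product formula for $F$ gives $\mathbb P(F>i)\le n^2/i$, so $\mathbb EH_{F-1}^2=O(1)$. Moreover,
$$|U-u_0|\le\theta\big(|\tau-H_{\lfloor\alpha\rfloor}|+\sigma\big),\qquad|V-u_0|\le\theta H_{F-1}.$$
The first part of (6) now follows from Lemmas 1(c) and 3(a).

Without the positive parts, the means of $U$ and $V$ would differ by $O(\theta/\alpha)$, by Lemmas 1(c) and 3(c). Taking positive parts changes these means by at most $\theta\,\mathbb E[\sigma;\sigma>\tau]$ and $\theta\,\mathbb E[H_{F-1};F>\lfloor\alpha\rfloor]$, respectively. Both are $O(\theta\alpha^{-1/2})$ by Cauchy–Schwarz. This proves (6).

Since $\psi_l$ is a polynomial in $e^{-u}$, its first two derivatives are bounded on $[0,\infty)$. Taylor's theorem at $u_0$ and (6) give
$$\mathbb P(L^*=l)-\mathbb P(L=l)=\psi_l'(u_0)(\mathbb EU-\mathbb EV)+O(\theta^2)=O(\delta).\tag{7}$$

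**Early marks.** Given $(Z,\Pi)$, the number $M$ of early marks is Poisson with mean $\theta\ell$, where $\ell=\sum_s\ell_s\le n\sigma$. Hence
$$\mathbb P(M\ge2)\le\theta^2\,\mathbb E\ell^2=O(\theta^2).$$
If $M=1$, let $\Sigma$ be the set of leaves descending from the early mark. Otherwise let $\Sigma=\varnothing$. Put $S^*=|\Sigma|$. For $s\ge1$,
$$\mathbb P(L^*=l,\,S^*=s)=\mathbb E\big[\theta\ell_s\,e^{-\theta\ell}\,\psi_l(U)\big]=\theta c_s\psi_l(u_0)+O(\theta^2).\tag{8}$$
The second equality uses Lemma 3(b), the bound
$$|e^{-\theta\ell}\psi_l(U)-\psi_l(u_0)|\le\theta\ell+C|U-u_0|,$$
and Cauchy–Schwarz with (6). Likewise,
$$\mathbb P(L=l,\,S=s)=\theta c_s\,\mathbb E\psi_l(V)=\theta c_s\psi_l(u_0)+O(\theta^2).$$
The case $s=0$ follows by subtraction from (7). Thus $(L^*,S^*)$ and $(L,S)$ are at total variation distance $O(\delta)$.

**The partition.** The tree is exchangeable, and the late marks hit the leaves in a conditionally i.i.d. way. So, given $(L^*,S^*)$, the sets $\Lambda$ and $\Sigma$ are independent uniform subsets of these sizes.

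On $\{M\le1\}$, the partition $\mathcal P^*$ consists of the late singletons from $\Lambda$, the early family $\Sigma\setminus\Lambda$, and one nonrecombinant family containing the remaining leaves. Applying the same recipe to independent uniform subsets of sizes $L$ and $S$ produces $\widehat{\mathcal P}$, since $|\Sigma\setminus\Lambda|$ then has the hypergeometric law that defines $E$.

Therefore $d_{TV}(\mathcal P^*,\widehat{\mathcal P})=O(\delta)$. Lemma 4 completes the proof. ∎

## 6. A remark on the labels

Definition 2.5 of [4] separates early from late families by the first coalescence "in the sample genealogy". We have taken this to mean the tree at the selected locus, as in Definition 3.2 and Figure 1 of [4].

The stated formula requires this reading. Suppose one used the first coalescence of the neutral lineages instead, with all recombinants late if there is none. For $n=2$, an early singleton would then be impossible. However, $\mathbb P(E=1)$ is of order $1/\log\alpha$ when $\gamma$ is fixed.

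The proof also covers that alternative convention. Outside the error events above, the only label that can change is that of an early singleton. It stays early exactly when its mark falls while the subtree spanned by the $r=n-L^*$ leaves outside $\Lambda$ has fewer than $r$ lines.

For a fixed set of $r$ leaves, this subtree is a copy of $\mathcal T^*$ with sample size $r$. Apply the computation (8) to each possible set $\Lambda$, with that subtree's $\ell_1$ in place of $\ell_s$. The probability that $L^*=l$ and there is a singleton that stays early is then
$$\theta\,\mathbb P(L=l)\,(n-l)\sum_{i=2}^{n-l-1}\frac1i+O(\delta).$$
In the remaining cases with $l$ late singletons and one early singleton, the latter becomes an $(l+1)$st late singleton.
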